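\documentclass[12pt]{amsproc}

\usepackage{amsmath,amssymb,setspace}
\usepackage[colorlinks, linkcolor=red, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title[The primary decomposition of entropy]{An elementary proof of the primary decomposition of entropy for algebraic actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
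Chung and Thom proved that the entropy of an algebraic action of an amenable group, when finite, is a sum of additive contributions indexed by the primes and $\infty$. We prove their theorem directly from the basic properties of Shannon entropy. The main step is a short proof of Yuzvinski\u{\i}'s addition formula, in which one relative entropy is computed in two systems of coordinates.
\end{abstract}

\maketitle

\onehalfspacing

\tableofcontents

\section{Introduction}

Throughout, $\Gamma$ is a discrete amenable group and modules are left $\Z\Gamma$-modules. A module $\cM$ determines an action of $\Gamma$ by automorphisms on the compact group $\widehat{\cM}={\rm hom}_{\Z}(\cM,S^1)$, given by $(sx)(m)=x(s^{-1}m)$. Following Chung and Thom \cite{CT}, we write
$$\rho(\cM)\in[0,\infty]$$
for the entropy of this action and call it the \emph{torsion} of $\cM$. In \cite{CT} this number is introduced as the common value of the Haar measure entropy and the topological entropy, see \cite[Theorem 2.2]{Den}. We use only the first description.

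Motivated by the work of Lind and Ward on solenoids \cite{LW}, Chung and Thom attached numbers $\rho_p(\cM)$ and $\rho_\infty(\cM)$ to every module with $\rho(\cM)<\infty$. Their main result \cite[Theorem 5.2]{CT} says that each of these invariants is additive on short exact sequences, and that
$$\rho(\cM)=\rho_\infty(\cM)+\sum_p\rho_p(\cM).$$
We reprove it as Theorem \ref{main}.

The deduction in \cite{CT} is brief because it quotes two substantial theorems. One is Peters' formula, which expresses $\rho(\cM)$ through the growth of sumsets in $\cM$, see \cite{Pet} and \cite[Theorem 13.41]{KL}. The other is the addition formula
\begin{equation}\label{add}
\rho(\cM)=\rho(\cN)+\rho(\cM/\cN)\qquad\text{for submodules }\cN\subset\cM.
\end{equation}
The difficulty lies in \eqref{add}, and it cannot be bypassed: summing over the primes and $\infty$, one recovers \eqref{add} for modules of finite torsion from the theorem of Chung and Thom. Our task is therefore to simplify the proof of \eqref{add}.

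The addition formula is due to Yuzvinski\u{\i} \cite{Yuz} for $\Z$, to Lind, Schmidt and Ward \cite{LSW} for $\Z^d$, and to Li \cite{Li} for countable amenable groups; Li also reports independent work of Lind and Schmidt. His proof develops fibre and conditional entropies in both the topological and the measurable setting, and combines them with the Abramov--Rokhlin formula of Ward and Zhang \cite{WZ}. A textbook version for topological entropy is \cite[Theorem 13.47]{KL}. Dikranjan, Giordano Bruno and Virili \cite{DGV} gave a proof by open covers and Ornstein--Weiss quasi-tilings. Recently, Bai and Liang \cite{BL} gave an algebraic proof by means of bivariant weak length functions, which reaches $\rho$ through Peters' formula.

Like Li, we use the Abramov--Rokhlin formula. It leaves us to show that the entropy of a compact group $X$ relative to a quotient $X/Y$ is the entropy of $Y$. If $X$ is written as a skew product over $X/Y$, then a cocycle displaces the partitions of $Y$, and the resulting error has to be controlled; see \cite[Section 5]{BG} for such an estimate. We work instead on the direct product $X\times Y$ and condition on the first coordinate $x$. Given $x$, the point $y$ is uniformly distributed in $Y$, the point $xy$ is uniformly distributed in the fibre $xY$, and each determines the other equivariantly. So the two entropies agree, and there is no error to estimate.

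The resulting proof needs no tilings, no Ornstein--Weiss lemma, no variational principle and no measurable sections, and it dispenses with Peters' formula. Besides elementary Pontryagin duality and localization of abelian groups, we assume only the properties (H1)--(H3) of Shannon entropy listed below.

The three lemmas of Section \ref{relative} are known, and we prove them so that the whole argument is in view. The multiplication map of a compact group has been a tool in entropy theory since Berg's work on the maximality of Haar measure \cite{Berg}, and our change of coordinates is the familiar fact that a principal bundle becomes trivial when pulled back to its total space. The contribution of this note is its use in Section \ref{additivity} to prove \eqref{add}, which we have not found in the literature. The algebra in Section \ref{primes} is a rearrangement of that in \cite[Section 5]{CT}; for solenoids, the passage to rational coefficients goes back to \cite{LW}.

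\section{Relative entropy and its properties}\label{relative}

In this section, $\Gamma$ acts on a probability space $(\Omega,\mu)$ and preserves $\mu$. Partitions are finite and measurable, and we identify them with the $\sigma$-algebras that they generate. For a partition $\alpha$ and a sub-$\sigma$-algebra $\cC$, the conditional Shannon entropy is
\begin{equation}\label{shannon}
H(\alpha\,|\,\cC)=\sum_{A\in\alpha}\int_\Omega\eta\big(\E(1_A\,|\,\cC)\big)\,d\mu,\qquad \eta(t)=-t\log t.
\end{equation}
It vanishes if $\alpha\subset\cC$, and it equals the unconditional entropy $H(\alpha)$ if $\alpha$ is independent of $\cC$. We need three standard facts, see for example \cite[Chapter 14]{Gla}.
\begin{enumerate}
\item[(H1)] $H(\alpha\vee\beta\,|\,\cC)=H(\beta\,|\,\cC)+H(\alpha\,|\,\beta\vee\cC)$.
\item[(H2)] If $\cC\subset\cD$, then $0\leq H(\alpha\,|\,\cD)\leq H(\alpha\,|\,\cC)$.
\item[(H3)] If an upward directed family of $\sigma$-algebras $\cC_i$ generates $\cC$, then $H(\alpha\,|\,\cC)=\inf_i H(\alpha\,|\,\cC_i)$.
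\end{enumerate}
The family in (H3) need not be a sequence, since $\E(1_A\,|\,\cC_i)\to\E(1_A\,|\,\cC)$ in $L^2$ for any directed family and $\eta$ is uniformly continuous on $[0,1]$.

For finite $F\subset\Gamma$, put $\cC^F=\bigvee_{s\in F}s^{-1}\cC$. Limits in $F$ are taken along a F{\o}lner net, so that $|F\setminus kF|/|F|\to0$ for each $k\in\Gamma$. Amenability enters only through the next lemma. The argument is the usual one for Shearer's inequality and the infimum rule, see \cite{MO} and \cite[Sections 2 and 3]{DFR}.

\begin{lem}\label{shearer}
For every partition $\alpha$, sub-$\sigma$-algebra $\cC$ and nonempty finite set $K\subset\Gamma$,
$$\limsup_F\frac{H(\alpha^F\,|\,\cC^F)}{|F|}\leq\frac{H(\alpha^K\,|\,\cC)}{|K|}.$$
\end{lem}

\begin{proof}
Order $F$ linearly, and for $s\in F$ set
$$d(s)=H\big(s^{-1}\alpha\,\big|\,\alpha^{\{r\in F\,:\,r<s\}}\vee\cC^F\big)\in[0,H(\alpha)].$$
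By (H1), these numbers add up to $H(\alpha^F\,|\,\cC^F)$. For $t\in F$, applying (H1) along $Kt\cap F$ and comparing terms by (H2) gives
$$\sum_{s\in Kt\cap F}d(s)\leq H(\alpha^{Kt\cap F}\,|\,t^{-1}\cC)\leq H(\alpha^{Kt}\,|\,t^{-1}\cC)=H(\alpha^K\,|\,\cC).$$
Summing over $t\in F$, we obtain
$$|F|\,H(\alpha^K\,|\,\cC)\geq\sum_{k\in K}\,\sum_{s\in kF\cap F}d(s)\geq|K|\,H(\alpha^F\,|\,\cC^F)-H(\alpha)\sum_{k\in K}|F\setminus kF|.$$
Now divide by $|F||K|$ and pass to the limit.
\end{proof}

For the rest of the section, let $\cB$ be a $\Gamma$-invariant sub-$\sigma$-algebra. Since $\cB^F=\cB$, the lemma shows that the following limit exists and equals the infimum:
\begin{equation}\label{infrule}
h(\alpha\,|\,\cB):=\lim_F\frac{H(\alpha^F\,|\,\cB)}{|F|}=\inf_K\frac{H(\alpha^K\,|\,\cB)}{|K|}.
\end{equation}
The entropy of the action relative to $\cB$ is $h(\Omega\,|\,\cB)=\sup_\alpha h(\alpha\,|\,\cB)$. For trivial $\cB$ these are the ordinary entropies $h(\alpha)$ and $h(\Omega)$. The entropy of the factor $\cB$ is $h(\cB)=\sup_{\beta\subset\cB}h(\beta)$.

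\begin{lem}[Kolmogorov--Sinai]\label{ks}
Let $\cP$ be a nonempty family of partitions which is closed under finite joins and, together with $\cB$, generates the $\sigma$-algebra of $\Omega$. Then $h(\Omega\,|\,\cB)=\sup_{\beta\in\cP}h(\beta\,|\,\cB)$.
\end{lem}

\begin{proof}
For any partition $\alpha$ and any $\beta\in\cP$, (H1) and (H2) give
\begin{align*}
H(\alpha^F\,|\,\cB)&\leq H(\beta^F\,|\,\cB)+\sum_{s\in F}H(s^{-1}\alpha\,|\,s^{-1}\beta\vee\cB)\\
&=H(\beta^F\,|\,\cB)+|F|\,H(\alpha\,|\,\beta\vee\cB).
\end{align*}
Thus $h(\alpha\,|\,\cB)\leq h(\beta\,|\,\cB)+H(\alpha\,|\,\beta\vee\cB)$. By (H3), the last term has infimum zero over $\beta\in\cP$.
\end{proof}

For amenable groups, the next formula is due to Ward and Zhang \cite{WZ}. A short proof was already given in \cite[Section 9.7]{KL}.

\begin{lem}[Abramov--Rokhlin]\label{ar}
We have $h(\Omega)=h(\cB)+h(\Omega\,|\,\cB)$.
\end{lem}

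\begin{proof}
Let $\alpha$ and $\beta$ be partitions with $\beta\subset\cB$. By (H1),
$$H\big((\alpha\vee\beta)^F\big)=H(\beta^F)+H(\alpha^F\,|\,\beta^F).$$
Bound the last term from below by $H(\alpha^F\,|\,\cB)$, and from above by Lemma \ref{shearer} with $\cC=\beta$. For every $K$, this yields
$$h(\beta)+h(\alpha\,|\,\cB)\leq h(\alpha\vee\beta)\leq h(\beta)+\frac{H(\alpha^K\,|\,\beta)}{|K|}.$$
The left inequality gives $h(\cB)+h(\Omega\,|\,\cB)\leq h(\Omega)$. The right one gives $h(\alpha)\leq h(\cB)+H(\alpha^K\,|\,\beta)/|K|$. Taking the infimum over $\beta$ by (H3), and then over $K$ by \eqref{infrule}, we get $h(\alpha)\leq h(\cB)+h(\alpha\,|\,\cB)$. It remains to take the supremum over $\alpha$.
\end{proof}

\section{Additivity and continuity of the torsion}\label{additivity}

Let $\cM$ be a module, and write the group $X=\widehat\cM$ multiplicatively. The characters $\chi_m(x)=x(m)$, for $m\in\cM$, form an orthonormal basis of $L^2(X)$ for the Haar measure. We equip $X$ with the $\sigma$-algebra that they generate. This is the Borel $\sigma$-algebra if $\cM$ is countable, as in \cite{CT}, and in general it agrees with the Borel $\sigma$-algebra up to null sets. Thus $\rho(\cM)=h(X)$.

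For a submodule $\cN\subset\cM$, let $\cB_\cN$ be the invariant $\sigma$-algebra generated by the $\chi_n$ with $n\in\cN$. It is pulled back from $\widehat\cN$ by the restriction map $X\to\widehat\cN$, which is equivariant and, being a continuous surjective homomorphism, preserves Haar measure. Hence
\begin{equation}\label{factor}
h(\cB_\cN)=\rho(\cN)\qquad\text{and}\qquad
\E(\chi_m\,|\,\cB_\cN)=\begin{cases}\chi_m&\text{if }m\in\cN,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{thm}[Yuzvinski\u{\i}, Li]\label{yuz}
If $\cN$ is a submodule of $\cM$, then
$$\rho(\cM)=\rho(\cN)+\rho(\cM/\cN).$$
\end{thm}

\begin{proof}
Let $Y=\widehat{\cM/\cN}\subset X$ be the annihilator of $\cN$. By Lemma \ref{ar} and \eqref{factor}, it suffices to show that $h(X\,|\,\cB_\cN)=h(Y)$. Give $X\times Y$ the product of the Haar measures and the diagonal action, and let $\cX$ be the $\sigma$-algebra of the first coordinate. We compute $h(X\times Y\,|\,\cX)$ twice by Lemma \ref{ks}.

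First use the partitions which depend only on $y$. They are independent of $\cX$, and together with $\cX$ they generate. Therefore
$$h(X\times Y\,|\,\cX)=h(Y).$$

Next use the partitions $\pi^{-1}\alpha$, where $\alpha$ is a partition of $X$ and
$$\pi\colon X\times Y\to X,\qquad\pi(x,y)=xy.$$
The map $\pi$ is equivariant and measure-preserving. These partitions also generate together with $\cX$, because $\chi_m(y)=\overline{\chi_m(x)}\,\chi_m(xy)$. Moreover, for every $f\in L^2(X)$ we have
$$\E(f\circ\pi\,|\,\cX)(x,y)=\E(f\,|\,\cB_\cN)(x)\qquad\text{almost everywhere}.$$
Indeed, both sides are linear and $L^2$-continuous in $f$. For $f=\chi_m$, the left side is $\chi_m(x)\int_Y\chi_m$, and the integral is $1$ if $m\in\cN$ and $0$ otherwise, in agreement with \eqref{factor}. Taking for $f$ the indicator functions of the atoms of $\alpha^F$, we get from \eqref{shannon} that $H((\pi^{-1}\alpha)^F\,|\,\cX)=H(\alpha^F\,|\,\cB_\cN)$ for all $F$. Therefore
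\[h(X\times Y\,|\,\cX)=h(X\,|\,\cB_\cN).\qedhere\]
\end{proof}

The next statement is derived from Peters' formula in \cite[Proposition 3.2]{CT}. It is also a special case of Lemma \ref{ks}.

\begin{proposition}\label{union}
If $\cM$ is the union of submodules $\cM_1\subset\cM_2\subset\cdots$, then $\rho(\cM)=\sup_n\rho(\cM_n)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{ks}, with $\cB$ trivial, to the family of partitions contained in some $\cB_{\cM_n}$, and use \eqref{factor}.
\end{proof}

\section{The contributions of the primes}\label{primes}

All tensor products in this section are over $\Z$. For a prime $p$, let $\cT_p\subset\cM$ be the submodule of elements annihilated by a power of $p$. Then $\cT=\bigoplus_p\cT_p$ is the submodule of all elements of finite order. With $\mu_p=\Z[1/p]/\Z$, one has $\Tor(\mu_p,\cM)=\cT_p$. For $\rho(\cM)<\infty$, the invariants of Chung and Thom are
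$$\rho_p(\cM)=\rho(\Tor(\mu_p,\cM))-\rho(\mu_p\otimes\cM)\qquad\text{and}\qquad\rho_\infty(\cM)=\rho(\Q\otimes\cM).$$
We first show that the subtracted term is always zero.

\begin{lem}\label{local}
If $\rho(\cM)<\infty$, then $\rho(\mu_p\otimes\cM)=0$, and
$$\rho_\infty(\cM)=\rho(\cM/\cT),\qquad\rho_p(\cM)=\rho(\cT_p)=\rho(\cM)-\rho(\Z[1/p]\otimes\cM).$$
\end{lem}

\begin{proof}
The image of $\cM$ in $\Q\otimes\cM$ is $\cM/\cT$, and $\Q\otimes\cM$ is the increasing union of the submodules $\frac1{n!}(\cM/\cT)$, each isomorphic to $\cM/\cT$. So Proposition \ref{union} gives $\rho_\infty(\cM)=\rho(\cM/\cT)$. In the same way, $\Z[1/p]\otimes\cM$ is the increasing union of the copies $p^{-n}(\cM/\cT_p)$ of $\cM/\cT_p$. Together with Theorem \ref{yuz}, this gives
$$\rho(\Z[1/p]\otimes\cM)=\rho(\cM/\cT_p)=\rho(\cM)-\rho(\cT_p)<\infty.$$
Finally, $\mu_p\otimes\cM$ is the quotient of $\Z[1/p]\otimes\cM$ by $\cM/\cT_p$. These two modules have the same finite torsion, so $\rho(\mu_p\otimes\cM)=0$ by Theorem \ref{yuz}. Hence $\rho_p(\cM)=\rho(\cT_p)$.
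\end{proof}

\begin{thm}[Chung--Thom]\label{main}
For every amenable group $\Gamma$ and every $\Z\Gamma$-module $\cM$ with $\rho(\cM)<\infty$,
$$\rho(\cM)=\rho_\infty(\cM)+\sum_p\rho_p(\cM).$$
If $0\to\cM'\to\cM\to\cM''\to0$ is an exact sequence of such modules and $v$ is a prime or $\infty$, then
$$\rho_v(\cM)=\rho_v(\cM')+\rho_v(\cM'').$$
\end{thm}

\begin{proof}
By Theorem \ref{yuz} and Proposition \ref{union},
$$\rho(\cM)=\rho(\cM/\cT)+\sup_n\rho\Big(\bigoplus_{p\leq n}\cT_p\Big)=\rho(\cM/\cT)+\sum_p\rho(\cT_p).$$
By Lemma \ref{local}, this is the first assertion.

Tensoring with $\Q$ or with $\Z[1/p]$ preserves exact sequences. By Theorem \ref{yuz}, the invariants $\rho_\infty=\rho(\Q\otimes-)$ and $\rho(\Z[1/p]\otimes-)$ are therefore additive. On modules of finite torsion, Lemma \ref{local} exhibits $\rho_p$ as the difference of the finite additive invariants $\rho$ and $\rho(\Z[1/p]\otimes-)$. So $\rho_p$ is additive too.
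\end{proof}

\begin{remark}
The argument proves $\rho(\cM)=\rho(\Q\otimes\cM)+\sum_p\rho(\cT_p)$ for every module, since finiteness was used only in subtractions. The additivity of $\cM\mapsto\rho(\cT_p)$ does require finite torsion. In the exact sequence
$$0\to\Z\Gamma\stackrel{p}{\to}\Z\Gamma\to(\Z/p\Z)\Gamma\to0,$$
this invariant takes the values $0$, $0$ and $\log p$.
\end{remark}

\end{document}
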